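\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On Steinhaus sets for several lattices at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

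\begin{document}

\begin{abstract}
A subset of the plane is a Steinhaus set for a lattice $L$ if it has exactly one point in every congruent copy of $L$. Jackson and Mauldin constructed such a set for the square lattice. We study when one set can be a Steinhaus set for several lattices. For finite families of lattices with complex multiplication by maximal orders we give a complete answer: a common Steinhaus set exists if and only if commensurable members of the family have equal covolumes. We also construct one set which is a Steinhaus set for the rings of integers of all imaginary quadratic fields. The proofs are self-contained, and they include a short proof of the theorem of Jackson and Mauldin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Common Steinhaus sets}
Identify the plane with $\C$ and let $L\subset\C$ be a lattice. A set $S\subset \C$ is a \textbf{Steinhaus set for $L$} if $|S\cap g(L)|=1$ for every isometry $g$ of the plane. In the 1950s Steinhaus asked whether $\Z^2$ has such a set, and Jackson and Mauldin \cite{JM} proved that it does. This paper is about the simultaneous form of the problem: which families of lattices have a \textbf{common} Steinhaus set?

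There is one obvious obstruction. Call $L$ and $L'$ \textbf{commensurable} if, after a linear isometry is applied to $L'$, the sum $M=L+L'$ is a lattice. A common Steinhaus set has $[M:L]$ points in $M$ and also $[M:L']$ points in $M$. Hence
\begin{equation}\label{e-obstruction}
\text{commensurable lattices with a common Steinhaus set have equal covolumes.}
\end{equation}

An \textbf{ideal lattice} is a lattice $L=\lambda\fa$, where $\lambda\in\C^\times$ and $\fa$ is a fractional ideal of an imaginary quadratic field $K\subset\C$. The square and the hexagonal lattice are the basic examples. Our first result says that for finitely many ideal lattices nothing besides \eqref{e-obstruction} can go wrong.

\begin{thmx}\label{t-finite}
A finite family of ideal lattices has a common Steinhaus set if and only if any two commensurable members have equal covolumes.
\end{thmx}

\begin{corollary}\label{c-examples}
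Let $r>0$.
\begin{enumerate}
\item The lattice $\Z^2$ and the hexagonal lattice with minimal distance $r$ have a common Steinhaus set.
\item The lattices $\Z^2$ and $r\Z^2$ have a common Steinhaus set if and only if $r=1$ or $r^2$ is not a sum of two rational squares.
\end{enumerate}
\end{corollary}

Thus one set serves both $\Z^2$ and $\sqrt3\,\Z^2$, while no set serves both $\Z^2$ and $\sqrt2\,\Z^2$.

The criterion fails for general infinite families (Remark \ref{r-infinite}), but we can handle the most natural ones. The \textbf{scale} of $L=\lambda\fa$ is $t(L)=|\lambda|^2N\fa$. It does not depend on the choice of $\lambda$ and $\fa$, since the covolume of $L$ is $\frac12t(L)\sqrt{|\Delta_K|}$.

\begin{thmx}\label{t-all}
Let $T$ be a finite set of positive reals. The family of all ideal lattices with scale in $T$ has a common Steinhaus set if and only if no two distinct elements of $T$ have a rational ratio.
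\end{thmx}

The case $T=\{1\}$ gives the following.

\begin{corollary}
One subset of the plane meets every congruent copy of $\OO_K$ in exactly one point, for every imaginary quadratic field $K$.
\end{corollary}

\subsection{Earlier work}
The history of Steinhaus's problem, including its versions for other lattices, is told in \cite{JMsurvey}. Before the solution in \cite{JM}, Komj\'ath \cite{Kom} had settled the analogue in which $\Z^2$ is replaced by $\Z\times\{0\}$. Schmerl \cite{Sch} proved related colouring theorems in $\R^n$. The measurable version has been studied by Fourier analysis; see \cite{MY} and the survey \cite{Kol}. Common fundamental domains of two fixed lattices, with no rotations, are the subject of \cite{GK}.

The closest result to ours is \cite{JM}, which is Theorem \ref{t-finite} for the family $\{\Z^2\}$. We know of no earlier construction of a Steinhaus set for two incommensurable lattices. The simultaneous question is a natural extension of Steinhaus's, but we do not know a place where it is posed in print. We make no claim about lattices that are not ideal lattices.

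Our plan follows \cite{JM}. We solve the problem inside each rational plane, leaving every point free within a congruence class. We then use this freedom to glue the solutions by transfinite recursion, avoiding unwanted rational squared distances. The recursion is organized by a covering lemma in the manner of Davies \cite{Dav}.

Several lattices bring a new difficulty. Two different rational planes for $\Z^2$ share at most one point, whereas rational planes attached to different fields can share a whole rational line. A choice made for one lattice therefore prescribes pairs of points for the others. We deal with this by an extension theorem for pairs, and by congruences at primes that split in one field and stay inert in another. In addition, the analysis of four-bar linkages in \cite{JM} is replaced by a short argument with valuations (Lemma \ref{l-field}).

\subsection{Residue systems modulo all ideals of a given norm}
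The arithmetic part of the proof gives the following statement.

\begin{thmx}\label{t-residues}
Let $K$ be an imaginary quadratic field and let $n$ be the norm of a fractional ideal of $K$. Let $x,y\in K$ satisfy $N(x-y)\notin n\Z$. Then there is a subset of $K$ which contains $x$ and $y$ and is a complete system of representatives of $K/\fb$ for every fractional ideal $\fb$ of norm $n$.
\end{thmx}

What we use is a more flexible form of it, Proposition \ref{p-extend}.

\subsection{Outline of the proof}
The affine span over $\Q$ of a congruent copy of $\lambda\fa$ is a similar copy of $K$. We call it a rational plane. The points of $S$ are chosen one at a time, each in order to hit a given copy $L$ of one of the lattices. Let $P$ be the rational plane spanned by $L$.

The arithmetic results provide a coset of a sublattice, contained in $L$, any point of which is a safe choice as far as $P$ is concerned. We shrink the coset so that the pairs formed by the new point and the old points of $P$ are also safe in every other rational plane. Two geometric lemmas then show that the old points outside $P$, of which there may be uncountably many, rule out only a part of the coset lying on an algebraic curve. We pick the new point off this curve. As a result, every other rational plane through the new point contains at most one old point, and the extension theorem for pairs allows the construction to continue there.

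\subsection{Notation}
We work in ZFC. Throughout, $K\subset\C$ is an imaginary quadratic field with ring of integers $\OO_K$ and discriminant $\Delta_K$. Fractional ideals are nonzero. We write $N\fa$ for the norm of an ideal and $N(x)=|x|^2$ for $x\in K$. A positive integer is an \textbf{ideal norm} if it is the norm of an integral ideal; equivalently, every inert prime divides it to an even power.

A subset of $\C=\R^2$ is \textbf{thin} if some nonzero real polynomial in two variables vanishes on it. Finite unions of thin sets are thin, and a translate of a lattice is not thin.

\subsection{Structure of the paper}
Section \ref{s-nets} contains the arithmetic and the proof of Theorem \ref{t-residues}. In Section \ref{s-planes} we study how a rational plane interacts with other planes and with points outside it. Section \ref{s-construction} carries out the construction and proves Theorems \ref{t-finite} and \ref{t-all}. The covering lemma is proved in the Appendix.

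\section{Nets in imaginary quadratic fields}\label{s-nets}

The goal of this section is Proposition \ref{p-extend}. Fix $K$. For a fractional ideal $\fc$ put
\[
q_\fc(x)=N(x)/N\fc\qquad(x\in\fc).
\]
For $x\neq0$ this is the norm of the integral ideal $x\fc^{-1}$. Thus $q_\fc$ is an integer valued quadratic form on $\fc$, and $q_\fc(x)$ modulo $m$ depends only on $x$ modulo $m\fc$.

\begin{definition}
Let $m\geq1$ be an integer. A \textbf{net of order $m$ in $\fc$} is a set $F\subset\fc$ with $m$ elements such that $m\nmid q_\fc(x-y)$ for all distinct $x,y\in F$.
\end{definition}

The name is borrowed from discrepancy theory \cite{Nie}. For a split prime $p$, a net of order $p^e$ amounts to a two-dimensional net in base $p$.

\begin{lemma}\label{l-basic}
Let $F$ be a net of order $m$ in $\fc$.
\begin{enumerate}
\item We obtain another such net if we translate $F$ by an element of $\fc$, multiply it by an element of $\OO_K$ prime to $m$, or replace its points by points congruent to them modulo $m\fc$.
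\item If $\fd$ is an integral ideal of norm $m$, then $F$ is a complete system of representatives of $\fc/\fd\fc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each operation in (1) multiplies the residues $q_\fc(x-y)\bmod m$ by a unit. For (2), note that $m$ divides $q_\fc$ on $\fd\fc$. So the $m$ points of $F$ lie in different classes of $\fc/\fd\fc$, and there are $m$ classes.
\end{proof}

\subsection{Enlarging a net}

\begin{lemma}\label{l-enlarge}
Let $\fp$ be a prime ideal. Every net $F$ of order $m$ in $\fp\fc$ is contained in a net of order $mN\fp$ in $\fc$.
\end{lemma}

\begin{proof}
Write $q=q_\fc$. On $\fp\fc$ we have $q=N\fp\cdot q_{\fp\fc}$, so
\begin{equation}\label{e-old}
mN\fp\nmid q(x-y)\quad\text{for distinct }x,y\in F.
\end{equation}
Let $p$ be the rational prime below $\fp$ and write $m=p^em_0$ with $p\nmid m_0$. Choose a system $R\subset m_0\fc$ of representatives of $\fc/\fp\fc$ with $0\in R$. If $p$ is inert or ramified, any such system will do. If $p$ splits as $\fp\bar\fp$, take
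\[
R=\{0,s,2s,\dots,(p-1)s\},
\]
where $s\in m_0\fc$ is such that $s\fc^{-1}$ is prime to $\fp$ and is divisible by $\bar\fp^{\,e}$ but not by $\bar\fp^{\,e+1}$. Such an $s$ exists by the Chinese remainder theorem.

The set $F+R$ contains $F$ and has $mN\fp$ elements. Suppose it is not a net. By \eqref{e-old} there are $x,y\in F$ and distinct $r,r'\in R$ such that
\[
mN\fp\mid q(w),\qquad w=(x-y)+(r-r').
\]
Since $w\notin\fp\fc$, the ideal $w\fc^{-1}$ is prime to $\fp$. If $p$ does not split, this gives $p\nmid q(w)$, a contradiction.

If $p$ splits, then $p^{e+1}\mid q(w)$ forces $w\in\bar\fp^{\,e+1}\fc$. The element $r-r'$ lies in $\bar\fp^{\,e}\fc$ but not in $\bar\fp^{\,e+1}\fc$. Hence $x\neq y$ and $x-y\in\bar\fp^{\,e}\fc$. As also $x-y\in\fp\fc$, we get $p^{e+1}\mid q(x-y)$. Finally $r-r'\in m_0\fc$, so $q(x-y)\equiv q(w)\equiv0\pmod{m_0}$. Therefore $mp\mid q(x-y)$, contrary to \eqref{e-old}.
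\end{proof}

If $m=N\fd$ is an ideal norm, we may start from the net $\{0\}$ of order $1$ in $\fd\fc$ and apply the lemma once for each prime factor of $\fd$. So every $\fc$ contains a net of order $m$.

\subsection{Nets through two given points}

\begin{lemma}\label{l-pair}
Let $m$ be an ideal norm and let $w\in\fc$ satisfy $m\nmid q_\fc(w)$. Then some net of order $m$ in $\fc$ contains $0$ and $w$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $\fc$ at once. For $m=1$ there is nothing to prove.

Suppose first that $w\in\fp\fc$ for some prime ideal $\fp$ dividing $m$. Then $m/N\fp$ is an ideal norm which does not divide $q_{\fp\fc}(w)$. By induction, $0$ and $w$ lie in a net of order $m/N\fp$ in $\fp\fc$, and Lemma \ref{l-enlarge} finishes this case.

Otherwise $w$ generates the $\OO_K$-module $\fc/m\fc$. For each prime power $p^e>1$ exactly dividing $m$, choose a net $F_p$ of order $p^e$ in $\fc$. If $\fp\mid p$, then $p^e$ is the norm of a power of $\fp$. By Lemma \ref{l-basic}(2), $F_p$ therefore meets at least two classes modulo $\fp\fc$.

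We claim that two points of $F_p$ are incongruent modulo $\fp\fc$ for every $\fp\mid p$ simultaneously. Only the split case needs an argument. Take $x,y\in F_p$ incongruent modulo $\fp\fc$. If they are congruent modulo $\bar\fp\fc$, take $z\in F_p$ in another class modulo $\bar\fp\fc$. Then one of the pairs $x,z$ and $y,z$ has the required property. After a translation, $F_p$ thus contains $0$ and a generator of $\fc/p^e\fc$.

Let $F\subset\fc$ be a set of representatives for the product of the images of the sets $F_p$ in
\[
\fc/m\fc=\prod_p\fc/p^e\fc,
\]
with the zero class represented by $0$. It has $m$ elements. Two distinct points $x,y\in F$ have different components at some $p$, and then $p^e\nmid q_\fc(x-y)$. So $F$ is a net of order $m$, and it contains $0$ and a generator $w'$ of $\fc/m\fc$. We have $w\equiv uw'\pmod{m\fc}$ for some $u\in\OO_K$ prime to $m$. Now apply Lemma \ref{l-basic}(1).
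\end{proof}

\subsection{Extendable sets}
Let $n$ be the norm of a fractional ideal of $K$.

\begin{definition}
A finite set $F\subset K$ is \textbf{$n$-extendable} if there is a fractional ideal $\fc$ such that $n/N\fc$ is an integer and $F$ is contained in a net of order $n/N\fc$ in $\fc$.
\end{definition}

\begin{proposition}\label{p-extend}
Let $F\subset K$ be finite.
\begin{enumerate}
\item If $F$ is $n$-extendable, then $N(x-y)\notin n\Z$ for all distinct $x,y\in F$. If $|F|\leq2$, the converse holds.
\item Let $F$ be $n$-extendable, and let $a+\fb$ be a coset disjoint from $F$, where $a\in K$ and $\fb$ is a fractional ideal of norm $n$. Then $a+\fb$ contains a coset $y_0+\fm$ of a fractional ideal $\fm$ such that $F\cup\{y\}$ is $n$-extendable for every $y\in y_0+\fm$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $m=n/N\fc$, the conditions $m\nmid q_\fc(x-y)$ and $N(x-y)\notin n\Z$ are the same. This proves the first assertion. For the converse, take a fractional ideal $\fa$ of norm $n$ and choose $\fc\supset\fa\cup F$. Then $m=N(\fa\fc^{-1})$ is an ideal norm. If $|F|\leq1$, translate any net of order $m$ in $\fc$. If $F=\{x,y\}$, apply Lemma \ref{l-pair} to $w=y-x$ and translate by $x$.

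(2) Let $F'\supset F$ be a net of order $m=n/N\fc$ in $\fc$. By Lemma \ref{l-enlarge} we may replace $\fc$ by any larger fractional ideal, enlarging $F'$ and $m$ accordingly. So we may assume $a+\fb\subset\fc$. Then $\fb=\fd\fc$ with $\fd$ integral of norm $m$. By Lemma \ref{l-basic}(2), $F'$ has a point $y_0$ in $a+\fb$, and $y_0\notin F$. Put $\fm=m\fc$, which is contained in $\fb$. By Lemma \ref{l-basic}(1), $F'$ remains a net when $y_0$ is replaced by any $y\in y_0+\fm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-residues}]
The set $\{x,y\}$ is $n$-extendable. List the countably many cosets of fractional ideals of norm $n$. Whenever the next coset misses the current set, add one of its points by Proposition \ref{p-extend}(2). The union meets every coset. It meets none of them twice, by Proposition \ref{p-extend}(1), because the elements of an ideal of norm $n$ have norms in $n\Z$.
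\end{proof}

\section{Geometry of rational planes}\label{s-planes}

In this section $\LL$ is a family of ideal lattices with the following three properties.
\begin{enumerate}
\item[(H1)] The set $T$ of scales of members of $\LL$ is finite.
\item[(H2)] Commensurable members of $\LL$ have equal covolumes.
\item[(H3)] For each $t\in T$, only finitely many $L\in\LL$ satisfy $t(L)/t\in\Q\setminus\Z$.
\end{enumerate}

\subsection{Rational planes and compatible pairs}
A \textbf{copy} is the image of a member of $\LL$ under an isometry. A copy of $\lambda_0\fa$ has the form $z+\lambda\fb$ with $|\lambda|=|\lambda_0|$ and $\fb\in\{\fa,\bar\fa\}$. Its affine span over $\Q$ is $P=z+\lambda K$. We call these spans \textbf{rational planes}.

A rational plane is the affine span over $\Q$ of any three of its points that are not collinear. So the intersection of two different rational planes lies in a line. The field $K$ is determined by $P$, being the set of ratios of differences of points of $P$. By (H2), all copies spanning $P$ have the same covolume, hence the same scale. We denote this scale by $t(P)$.

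For each $P$ fix one copy $z+\lambda\fb$ spanning it, and call $\xi\mapsto z+\lambda\xi$ the \textbf{chart} of $P$. Put $n=N\fb=t(P)/|\lambda|^2$. In the chart, every copy spanning $P$ becomes a coset of a fractional ideal of norm $n$. A finite subset of $P$ is \textbf{extendable in $P$} if it becomes $n$-extendable in the chart.

\begin{definition}
Points $x,y\in\C$ are \textbf{linked} if $|x-y|^2\in t\Q$ for some $t\in T$. Distinct points $x,y$ are \textbf{compatible} if $|x-y|^2\notin t(P)\Z$ for every rational plane $P$ containing both.
\end{definition}

We record three facts. The first two follow from the definitions, and the third is Proposition \ref{p-extend}(1).
\begin{enumerate}
\item[(F1)] Two points of a rational plane are linked. Hence unlinked points are compatible.
\item[(F2)] Two distinct points of a copy are not compatible.
\item[(F3)] The empty set, a point of $P$, and a compatible pair in $P$ are extendable in $P$.
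\end{enumerate}

\begin{lemma}\label{l-coset}
Let $L$ be a copy spanning $P$, and let $F\subset P\setminus L$ be extendable in $P$. Then $L$ contains a translate $C$ of a lattice such that for every $y\in C$ the set $F\cup\{y\}$ is extendable in $P$ and $y$ is compatible with every point of $F$.
\end{lemma}

\begin{proof}
Let $K$ be the field of $P$, let $\xi\mapsto z+\lambda\xi$ be its chart, and put $t=t(P)$. Proposition \ref{p-extend}(2) gives a coset $\eta_0+\fm\subset K$ such that, for $\eta\in\eta_0+\fm$, the point $y=z+\lambda\eta$ lies in $L$ and $F\cup\{y\}$ is extendable in $P$. In particular $|x-y|^2\notin t\Z$ for $x\in F$.

Suppose that such a $y$ is not compatible with $x=z+\lambda\xi\in F$. Then $x,y$ lie in a rational plane $P'$ with $|x-y|^2\in t(P')\Z$. As $|x-y|^2\in t\Q\setminus t\Z$, we have $t(P')/t\in\Q\setminus\Z$. So $P'$ is spanned by a copy of one of the finitely many lattices $L'=\lambda'\fa'$ in (H3). Its field $K'$ differs from $K$, since otherwise $P'=x+(y-x)K=P$. The number $\kappa=|\lambda/\lambda'|^2$ is rational, and $x,y\in P'$ implies
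\begin{equation}\label{e-norm}
\kappa\,N(\eta-\xi)\ \text{ is the norm of an element of }K'^{\times}.
\end{equation}

It is enough to rule out \eqref{e-norm} for each of the finitely many pairs $(x,L')$ of this kind. By Dirichlet's theorem, infinitely many primes split in $K$ and are inert in $K'$. Assign to each pair its own such prime $\ell$, with $\ell\OO_K=\fl\bar\fl$. We choose $\ell$ so large that $\kappa$ and $\fm$ are prime to $\ell$ and that $\eta_0,\xi$ are integral at $\ell$. Let $M$ be the product of the chosen primes. By the Chinese remainder theorem, $\eta_0+\fm$ contains a coset of $M^2\fm$ on which
\[
v_\fl(\eta-\xi)=1,\qquad v_{\bar\fl}(\eta-\xi)=0
\]
for every pair. On this coset $\kappa N(\eta-\xi)$ has $\ell$-adic valuation $1$. Norms from $K'$ have even $\ell$-adic valuation, so \eqref{e-norm} fails. Let $C$ be the image of this coset under the chart.
\end{proof}

\subsection{Points linked to a given point}

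\begin{lemma}\label{l-point}
Let $P$ be a rational plane and let $c\in\C\setminus P$. The set of points of $P$ linked to $c$ is thin.
\end{lemma}

\begin{proof}
Let $P=z+\lambda\Q(\sqrt{-D})$, with $D$ a positive integer. Write $c=z+\lambda(\alpha+\beta\sqrt{-D})$, where $\alpha,\beta$ are real and not both rational. For $y=z+\lambda(a+b\sqrt{-D})$ with $a,b\in\Q$ we have
\[
|y-c|^2/|\lambda|^2=a^2+Db^2-2\alpha a-2D\beta b+(\alpha^2+D\beta^2).
\]
The coefficients of this polynomial in $a,b$ span a space of dimension at least two over $\Q$. So for each $t\in T$ there is a $\Q$-linear map $\R\to\Q$ which kills $t/|\lambda|^2$ but does not kill all the coefficients. Applying it to the coefficients, we get a nonzero polynomial that vanishes at $(a,b)$ whenever $|y-c|^2\in t\Q$. Since $T$ is finite, the lemma follows.
\end{proof}

\subsection{Points linked to a subfield}
Call a subfield $E\subset\C$ \textbf{admissible} if it is algebraically closed, is stable under complex conjugation, and contains $T$. Such a field contains every imaginary quadratic field. It also contains $|\lambda|^2$ for every chart, and $|x-y|^2$ for all linked points $x,y$.

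\begin{lemma}\label{l-field}
Let $E$ be admissible and let $P$ be a rational plane not contained in $E$. Then $|P\cap E|\leq1$, and one of the following holds.
\begin{enumerate}
\item There are $y_0,c_0\in\C$ such that $c=c_0$ whenever $y\in P\setminus\{y_0\}$ is linked to $c\in E$.
\item There is $\tau\in\C$ such that $c=y-\tau$ whenever $y\in P$ is linked to $c\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=z+\lambda K$. If $E$ contained two points of $P$, it would contain $\lambda$ and then all of $P$. This proves the first assertion.

\textbf{Case 1: $\lambda\notin E$.} Then $\lambda$ is transcendental over $E$. By Chevalley's theorem \cite[Section 3.1]{EP}, a valuation of a field extends to every larger field. So the $\lambda$-adic valuation of $E(\lambda)$ extends to a valuation $v$ of $\C$, with values in an ordered abelian group. It is zero on $E^\times$, and $v(\lambda)>0$. Since $\lambda\bar\lambda\in E^\times$, we have $v(\bar\lambda)<0$. Hence
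\begin{equation}\label{e-val}
v(y-y')>0\quad\text{and}\quad v(\bar y-\bar y')<0\qquad\text{for distinct }y,y'\in P.
\end{equation}
By the second inequality, $v(\bar y)<0$ for all $y\in P$ with at most one exception $y_0$.

Let $y\in P$ satisfy $v(\bar y)<0$ and be linked to $c\in E$. As $\bar c\in E$, we have $v(\bar y-\bar c)<0$. In particular $y\ne c$, so $(y-c)(\bar y-\bar c)\in E^\times$. Therefore $v(y-c)>0$. If $(y',c')$ is another such pair, then the first inequality in \eqref{e-val} gives $v(c-c')>0$. Since $c-c'\in E$, this means $c=c'$. So (1) holds.

\textbf{Case 2: $\lambda\in E$.} Now all differences of points of $P$ lie in $E$, so $P\cap E=\emptyset$. Let $(y,c)$ and $(y',c')$ be linked pairs in $P\times E$. Put
\[
w=y-c\notin E,\qquad d=(y-c)-(y'-c')\in E.
\]
Both $|w|^2$ and $|w-d|^2$ lie in $E$. Hence the sum and the product of $w\bar d$ and $\bar wd$ lie in $E$. As $E$ is algebraically closed, $w\bar d\in E$, which forces $d=0$. So (2) holds.
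\end{proof}

\section{Construction of common Steinhaus sets}\label{s-construction}

\subsection{The recursion}

\begin{theorem}\label{t-general}
A family of ideal lattices satisfying {\rm(H1)--(H3)} has a common Steinhaus set.
\end{theorem}

\begin{proof}
\textbf{Step 1. Ordering the copies.}
Let $(M_\alpha)$ be the well-ordered family of countable admissible fields given by Lemma \ref{l-cover} for $E=\C$. Any two points of a rational plane $P$ lie in some $M_\alpha$, and then $P\subset M_\alpha$ by Lemma \ref{l-field}. The \textbf{rank} of $P$, and of every copy spanning $P$, is the least $\alpha$ with $P\subset M_\alpha$.

A copy is determined by three suitably chosen points of it, so there are countably many copies of each rank. List those of each rank in a finite or infinite sequence. Ordering first by rank and then by position in the list, we well-order all the copies. Every copy is preceded by only finitely many copies of its own rank.

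We go through the copies in this order. If the current copy $L$ contains a point chosen earlier, we do nothing. Otherwise we choose one point $y\in L$. Let $P$ be the span of $L$ and let $S'$ be the set of points chosen earlier. We shall choose $y$ with the following properties.
\begin{enumerate}
\item[(I)] The point $y$ is compatible with every point of $S'$.
\item[(II)] For every rational plane $P'\ni y$, the set $(S'\cap P')\cup\{y\}$ is extendable in $P'$. If $P'\neq P$, this set has at most two elements.
\end{enumerate}
Assume that (I) and (II) held at all earlier choices and that $L\cap S'=\emptyset$. Let $\alpha$ be the rank of $L$.

\textbf{Step 2. The old points in $P$.}
Put $F=S'\cap P$. By (II), a point of $F$ that was chosen for a copy with span other than $P$ is one of the two earliest points of $F$. The remaining points of $F$ were chosen for copies of rank $\alpha$ preceding $L$. So $F$ is finite.

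If $F$ is nonempty, it is extendable in $P$ by (II) for its latest point. If it is empty, it is extendable by (F3). Let $C\subset L$ be the set given by Lemma \ref{l-coset}.

\textbf{Step 3. The old points outside $P$.}
We claim that the set of $y\in L$ linked to some point of $S'\setminus P$ is thin.

Let $E_1,\dots,E_k$ be the fields attached to $\alpha$ by Lemma \ref{l-cover}(2). None of them contains $P$. Otherwise two points of $P$, and with them all of $P$, would lie in some $M_\beta$ with $\beta<\alpha$. Every point chosen for a copy of rank less than $\alpha$ lies in some $E_i$. So only finitely many points of $S'$ lie outside $E_1\cup\dots\cup E_k$, and Lemma \ref{l-point} takes care of them.

Now fix $i$ and apply Lemma \ref{l-field} to $E_i$. In case (1), a point $y\in L\setminus\{y_0\}$ can be linked to a point of $E_i\setminus P$ only if that point is $c_0$. Then $c_0\notin P$, and Lemma \ref{l-point} applies again. In case (2), a point $y\in L$ linked to a point of $S'\cap E_i$ satisfies $y-\tau\in S'\cap(L-\tau)$. The set $L-\tau$ is a copy, so by (I) and (F2) it contains at most one point of $S'$. Hence there is at most one such $y$. The claim is proved.

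\textbf{Step 4. The new point.}
The set $C$ is not thin, and $F$ is finite. By Step 3 we can choose $y\in C$ which is linked to no point of $S'\setminus P$ and lies on no line through two points of $F$.

The point $y$ is compatible with the points of $F$ by Lemma \ref{l-coset}, and with those of $S'\setminus P$ by (F1). This gives (I). Lemma \ref{l-coset} also gives (II) for $P'=P$.

Let $P'\neq P$ be a rational plane containing $y$. By (F1) every point of $S'\cap P'$ is linked to $y$, so it belongs to $F$. Thus $(S'\cap P')\cup\{y\}$ is contained in $P\cap P'$, which lies in a line. By the choice of $y$, the set $S'\cap P'$ has at most one element. Now (I) and (F3) give (II) for $P'$.

This completes the recursion. Let $S$ be the set of all chosen points. It meets every copy by construction, and it meets no copy twice by (I) and (F2).
\end{proof}

\subsection{Proofs of the main theorems}

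\begin{proof}[Proof of Theorem \ref{t-finite}]
The condition is necessary by \eqref{e-obstruction}. A finite family always satisfies (H1) and (H3), and the condition is (H2). So it is sufficient by Theorem \ref{t-general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-examples}]
Ideal lattices belonging to different fields are never commensurable, which gives (1). The lattices $\Z[i]$ and $r\Z[i]$ are commensurable exactly when $r=|\xi|$ for some $\xi\in\Q(i)$. Their covolumes agree exactly when $r=1$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-all}]
Suppose that no two distinct elements of $T$ have a rational ratio. Then (H1) and (H3) are clear. Commensurable ideal lattices have the same field and a rational ratio of covolumes, so their scales have a rational ratio. Their scales, and hence their covolumes, are therefore equal. This is (H2), and Theorem \ref{t-general} applies.

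Conversely, suppose that $T$ contains $t$ and $\theta t$, where $\theta\neq1$ is rational. Put $K=\Q(\sqrt{-\theta})$ and $L=\sqrt t\,\OO_K$. The ideal lattices $L$ and $\sqrt{-\theta}\,L$ have scales $t$ and $\theta t$. They are commensurable and have different covolumes, so \eqref{e-obstruction} excludes a common Steinhaus set.
\end{proof}

\begin{remark}\label{r-infinite}
Theorem \ref{t-finite} does not extend to all countable families. Let $\theta_1,\theta_2,\dots$ run through the positive rationals, let $K_1,K_2,\dots$ be distinct imaginary quadratic fields, and put $L_j=\sqrt{\theta_j}\,\OO_{K_j}$. These lattices are pairwise incommensurable, so every finite subfamily has a common Steinhaus set.

The whole family has none. A Steinhaus set for $L_1$ has four points in $\frac12L_1$. The squared distance between two of them is some $\theta_j$, so these two points lie in one congruent copy of $L_j$.
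\end{remark}

\section{Appendix}

\subsection{A covering lemma}
The following device goes back to Davies \cite{Dav}. A version of it is also the basis of the recursion in \cite{JM}. We include the proof.

\begin{lemma}\label{l-cover}
Every admissible field $E$ has a well-ordered family $(M_\alpha)$ of countable admissible subfields with the following properties.
\begin{enumerate}
\item Every finite subset of $E$ lies in some $M_\alpha$.
\item For every $\alpha$ there are finitely many admissible fields $E_1,\dots,E_k$, with $k\geq0$, such that a nonempty finite set lies in some $M_\beta$ with $\beta<\alpha$ if and only if it lies in some $E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the cardinality $\kappa$ of $E$. If $E$ is countable, take the family consisting of $E$ alone.

Otherwise write $E=\{x_\gamma:\gamma<\kappa\}$, and let $E^{\gamma}$ be the smallest admissible field containing all $x_\delta$ with $\delta<\gamma$. These fields form an increasing chain with union $E$, and each has cardinality less than $\kappa$. Choose a family for each $E^\gamma$ by induction, and place these families one after another in the order of $\gamma$. Property (1) holds because every finite subset of $E$ lies in some $E^\gamma$.

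Let $M_\alpha$ belong to the family of $E^\gamma$. The nonempty finite sets contained in a member of an earlier family are exactly those contained in $\bigcup_{\delta<\gamma}E^\delta$. This union is an admissible field, or is empty. By induction, the earlier members of the family of $E^\gamma$ are accounted for by finitely many further admissible fields. This proves (2).
\end{proof}

\end{document}
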